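\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\HC}{\mathrm{HC}}

\title{A short proof of the hitting time theorem for Hamilton cycles in pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reveal the edges of an $(n,d,\lambda)$-graph in a uniformly random order. Chen, Chen, Im and Wang proved that if $d/\lambda$ exceeds an absolute constant, then with high probability the first Hamilton cycle appears as soon as the minimum degree reaches $2$. We give a short proof. The original argument adapts the proof that $C$-expanders are Hamiltonian. Ours needs only the statement of that theorem, which we apply to two disjoint expanders, and it treats all degrees $d$ together. The extension to $k\le c\min\{d,\log n\}$ edge-disjoint Hamilton cycles follows in a few more lines.
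\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hitting time}
Let $G$ be a graph on $n$ vertices. Order its edges uniformly at random, and let $G_t$ be the spanning subgraph formed by the first $t$ of them. Write $\tau_r$ for the least $t$ with $\delta(G_t)\ge r$, and $\tau_{\HC}$ for the least $t$ such that $G_t$ is Hamiltonian. Clearly $\tau_2\le\tau_{\HC}$. For $G=K_n$, equality holds with high probability (whp), meaning with probability tending to $1$ as $n\to\infty$. This is a theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and of Bollob\'as~\cite{Bol}.

We are concerned with pseudorandom host graphs. Call $G$ an \emph{$(n,d,\lambda)$-graph} if it is $d$-regular, has $n$ vertices, and all its adjacency eigenvalues except the largest have absolute value at most $\lambda$. For such graphs, Frieze and Krivelevich~\cite{FK} showed that $\tau_2=\tau_{\HC}$ whp when $\lambda=o(d^{5/2}/(n\log n)^{3/2})$. Alon and Krivelevich~\cite{AK} did so when $d\ge Cn\log\log n/\log n$ and $\lambda\le cd^2/n$. Recently Chen, Chen, Im and Wang showed that a large constant spectral ratio is enough.

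\begin{theorem}[{\cite[Theorem 1.2]{CCIW}}]\label{thm:main}
There is a constant $C>0$ such that, for every $(n,d,\lambda)$-graph $G$ with $d/\lambda\ge C$, whp $\tau_2=\tau_{\HC}$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}.

\subsection{\texorpdfstring{$k$}{k} edge-disjoint Hamilton cycles}
Let $\tau_{k\HC}$ be the least $t$ such that $G_t$ has $k$ edge-disjoint Hamilton cycles. For fixed $k$, the equality $\tau_{2k}=\tau_{k\HC}$ was shown to hold whp in~\cite{BF} for $K_n$, and in~\cite{AK} for dense pseudorandom graphs. Our argument also gives the following statement, which contains~\cite[Theorem 1.5]{CCIW}.

\begin{theorem}\label{thm:k}
There is a constant $C>0$ such that, for every $(n,d,\lambda)$-graph $G$ with $d/\lambda\ge C$ and every positive integer $k\le\min\{d,\log n\}/(3000C)$, whp $\tau_{2k}=\tau_{k\HC}$.
\end{theorem}

\subsection{Robust Hamiltonicity of expanders}
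Let $N(S)$ denote the set of vertices outside $S$ with a neighbour in $S$. A graph is \emph{$m$-joined} if it has an edge between any two disjoint sets of at least $m$ vertices each. A graph on $n\ge3$ vertices is a \emph{$C$-expander} if it is $n/(2C)$-joined and $|N(S)|\ge C|S|$ whenever $|S|<n/(2C)$.

Theorem~\ref{thm:main} implies that $G$ itself is Hamiltonian when $n$ is large, which was a long-standing conjecture of Krivelevich and Sudakov. Like~\cite{CCIW}, we build on its solution by Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov.

\begin{theorem}[{\cite[Theorem 1.4]{DMMPS}}]\label{thm:expander}
There is an integer $C_0\ge2$ such that every $C_0$-expander is Hamiltonian.
\end{theorem}

We fix this $C_0$ and put $D=C_0+2$. The graph $G_{\tau_2}$ has vertices of very small degree, so Theorem~\ref{thm:expander} does not apply to it. Following~\cite{CCIW}, we replace each such vertex by an edge between two of its neighbours. The task is then to find a Hamilton cycle through a prescribed matching.

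\begin{theorem}\label{thm:robust}
Let $H$ be an $m$-joined graph on $n$ vertices, where $m$ is an integer with $1\le m\le n/(20D)$. Let $M$ be a matching in $H$ with $1\le|M|\le n/(20\log n)$, and suppose that
\begin{equation}\label{eq:hyp}
|N(S)\setminus V(M)|\ge D|S|\qquad\text{for all }S\subseteq V(H)\text{ with }|S|<m.
\end{equation}
Then $H$ has a Hamilton cycle containing $M$.
\end{theorem}

The corresponding result in~\cite{CCIW} is proved by rerunning the proof of Theorem~\ref{thm:expander}. One embeds a linking structure based on a sorting network, finds a spanning linear forest with few paths, and rotates this forest while protecting $M$. We need none of these steps. We put $M$ on one path, in such a way that the vertices not interior to the path split into \emph{two} expanders, one containing each end. Both are Hamiltonian by Theorem~\ref{thm:expander}. By P\'osa's lemma, each end of the path can be continued through the whole of its expander so as to finish at any of more than $m$ vertices. The two continuations do not interfere, so one more edge closes the cycle.

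The probabilistic part also becomes shorter. In~\cite{CCIW} the ranges $d\le10\log n$ and $d>10\log n$ are analysed separately, in different random models. We look at the process when each vertex is isolated with probability $n^{-0.9}$. At that time one tail estimate is valid for all $d$.

Several ingredients are borrowed. The path is built by the method of Friedman and Pippenger~\cite{FP} and Haxell~\cite{Hax}, with the roll-back idea attributed to Johannsen (see~\cite{Mon,DKN}). We include the short proof. This method is used to put prescribed edges on one path in~\cite{CCIW}, and also by Dragani\'c and Krivelevich~\cite[Section 3]{DK}, whose argument for $G(n,p)$ is the closest to ours. They close the path using the Hamilton-connectedness of expanders, a strengthening of Theorem~\ref{thm:expander} which is sketched in~\cite[Theorem 7.1]{DMMPS} by modifying its proof. Using two expanders makes this strengthening unnecessary. P\'osa's lemma is applied to Hamiltonian expanders in~\cite{FKM} to obtain many endpoints, and the separation of low-degree vertices is classical (see~\cite{Kri}).

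\subsection{Paper organization}
Section~\ref{sec:prelim} lists the standard tools that we use. In Section~\ref{sec:hitting} we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:robust}, which is proved in Section~\ref{sec:robust}. Section~\ref{sec:k} treats Theorem~\ref{thm:k}, and Section~\ref{sec:remarks} contains two remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\Gamma(S)$ for the set of all vertices with a neighbour in $S$, so that $N(S)=\Gamma(S)\setminus S$. The number of edges of $G$ inside $S$ is $e_G(S)$, and the number between disjoint sets $A$ and $B$ is $e_G(A,B)$. Logarithms are natural unless a base is shown. No edge joins $S$ to $W\setminus(S\cup N(S))$, so any two vertex sets $S,W$ in an $m$-joined graph satisfy
\begin{equation}\label{eq:joined}
|N(S)\cap W|>|W|-|S|-m\qquad\text{if }|S|\ge m.
\end{equation}

\subsection{Expander mixing lemma}
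\begin{lemma}[\cite{AC}]\label{lem:mixing}
In an $(n,d,\lambda)$-graph $G$, every set $T$ of size $t$ satisfies $e_G(T)\le dt^2/(2n)+\lambda t/2$, and any two disjoint sets $A,B$ of size $m$ satisfy $e_G(A,B)\ge dm^2/n-\lambda m$.
\end{lemma}

\subsection{Large deviation}
For real $s>0$, a union bound over the sets of $\lceil s\rceil$ trials gives
\begin{equation}\label{eq:upper}
\Pr(\Bin(r,p)\ge s)\le(erp/s)^s.
\end{equation}

\subsection{P\'osa's lemma}
We need P\'osa's lemma only for Hamilton paths. The set $R$ below consists of the endpoints reachable by rotations that fix $x$.

\begin{lemma}[\cite{Pos}; see also~\cite{Kri}]\label{lem:posa}
If a graph has a Hamilton path starting at $x$, then it has a non-empty vertex set $R$ with $|N(R)|<2|R|$ such that, for every $y\in R$, there is a Hamilton path from $x$ to $y$.
\end{lemma}

\section{Hitting time properties}\label{sec:hitting}

Set
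\[
\beta=\frac1{400(D+1)},\qquad \gamma=\beta e^{-1-5/\beta},\qquad C=\frac2{\gamma^2},\qquad m=\Big\lceil\frac{2n}C\Big\rceil .
\]
Let $G$ be an $(n,d,\lambda)$-graph with $d/\lambda\ge C$, and let $n$ be large. Then $(D+1)m\le\gamma n$. A graph with an edge has an eigenvalue at most $-1$, so $\lambda\ge1$ and $d\ge C$.

\subsection{Two random subgraphs}
Put $q=n^{-0.9/d}$, $p=1-q$ and $\mu=dp$. We always have $p\le-\log q$, and $-\log q\le2p$ if $p\le1/2$. Hence $\mu\le\log n$, and
\begin{equation}\label{eq:mu}
\mu\ge d/2\qquad\text{or}\qquad\mu\ge0.4\log n.
\end{equation}
In particular $\mu\ge2000$. With $j=\mu/100\le d/100$ we have $d-2-j\ge0.98d$, and so
\begin{equation}\label{eq:lower}
\Pr\big(\Bin(d-2,p)<\mu/100\big)\le q^{d-2-j}\sum_{0\le i<j}\frac{(100j)^i}{i!}\le q^{0.98d}(100e)^j\le n^{-0.882+0.06}\le n^{-0.8}.
\end{equation}

Give the edges of $G$ independent uniform labels in $[0,1]$, and generate the process by adding the edges in increasing order of label. Let $G^-$ and $G^+$ be the spanning subgraphs formed by the edges with label at most $p$ and at most $1-q^2$, respectively. Both graphs occur in the process. Let $X$ be the set of vertices of degree less than $\mu/100$ in $G^-$.

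\begin{lemma}\label{lem:properties}
Whp the following hold.
\begin{enumerate}[label=\textup{(P\arabic*)},itemsep=2pt]
\item\label{P1} $G^-$ has an isolated vertex, and $\delta(G^+)\ge\mu/100$.
\item\label{P2} $|X|\le\sqrt n$, and distinct vertices of $X$ are at distance at least $5$ in $G^+$.
\item\label{P3} $e_{G^-}(T)\le\beta\mu|T|$ whenever $|T|\le\gamma n$.
\item\label{P4} $G^-$ is $m$-joined.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{P1}, let $I$ count the isolated vertices of $G^-$, so that $\E I=nq^d=n^{0.1}$. The indicators of two vertices have covariance $pq^{2d-1}$ if the vertices are adjacent in $G$, and are independent otherwise. As $dpq^{d-1}=\Pr(\Bin(d,p)=1)\le1$, we get $\Var I\le\E I+ndpq^{2d-1}\le2\E I$. Thus $I>0$ whp by Chebyshev's inequality. Next, $G^+$ is distributed as the union of two independent copies of $G^-$. By~\eqref{eq:lower}, a given vertex has degree less than $\mu/100$ in both copies with probability at most $n^{-1.6}$, and a union bound applies.

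For~\ref{P2}, we have $\E|X|\le n^{0.2}$ by~\eqref{eq:lower}, so $|X|\le\sqrt n$ whp. Consider a path of length $\ell$ in $G$ with ends $x\ne y$. It lies in $G^+$ with probability $(1-q^2)^\ell\le(2p)^\ell$. At each of $x$ and $y$ there are at least $d-2$ edges which are off the path and different from $xy$, and these two sets of edges are disjoint. By~\eqref{eq:lower} and independence, the expected number of paths in $G^+$ of length between $1$ and $4$ with both ends in $X$ is at most
\[
\sum_{\ell=1}^4nd^\ell(2p)^\ell n^{-1.6}\le4(2\log n)^4n^{-0.6}=o(1).
\]

For~\ref{P3}, let $|T|=t$ with $1\le t\le\gamma n$. Since $\lambda\le\gamma d$, Lemma~\ref{lem:mixing} gives $e_G(T)\le\gamma dt$. If $\mu\ge d/2$, this is already at most $\beta\mu t$. Otherwise $\mu\ge0.4\log n$, and by~\eqref{eq:upper} the set $T$ violates~\ref{P3} with probability at most $(e\gamma/\beta)^{\beta\mu t}=e^{-5\mu t}\le n^{-2t}$. It remains to note that $\sum_{t\ge1}n^tn^{-2t}=o(1)$.

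For~\ref{P4}, let $A,B$ be disjoint sets of size $m$. By Lemma~\ref{lem:mixing},
\begin{equation}\label{eq:AB}
e_G(A,B)\ge dm(m/n-1/C)\ge dm/C.
\end{equation}
So $e_{G^-}(A,B)=0$ with probability at most $q^{dm/C}=n^{-0.9m/C}=o(4^{-n})$, and there are at most $4^n$ pairs $(A,B)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The rest of the argument is deterministic.

\begin{lemma}\label{lem:ham}
Assume \ref{P1}--\ref{P3}. Let $J$ be an $m$-joined spanning subgraph of $G^+$ with $\delta(J)\ge2$, such that every vertex outside $X$ has degree at least $\mu/150$ in $J\cap G^-$. Then $J$ is Hamiltonian.
\end{lemma}

\begin{proof}
For each $x\in X$ choose two neighbours $u_x,w_x$ of $x$ in $J$. By~\ref{P2}, the triples $\{u_x,x,w_x\}$ are pairwise disjoint, and no vertex has $J$-neighbours in two of them. Let $M=\{u_xw_x:x\in X\}$ and $H=(J-X)\cup M$. The graph $H$ is $m$-joined and has at least $n-\sqrt n$ vertices. Also $m\le\gamma n/D$ and $1\le|M|\le\sqrt n$, so the size conditions of Theorem~\ref{thm:robust} hold.

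To check~\eqref{eq:hyp}, let $S\subseteq V(H)$ with $|S|<m$, and put $T=S\cup(N_H(S)\setminus V(M))$. In $J\cap G^-$, every vertex of $S$ has at least $\mu/150-3\ge\mu/200$ neighbours outside the triples, and all of these lie in $T$. Hence
\[
e_{G^-}(T)\ge\mu|S|/400=\beta\mu(D+1)|S|.
\]
As $(D+1)|S|\le\gamma n$, property~\ref{P3} forces $|T|\ge(D+1)|S|$, which is~\eqref{eq:hyp}.

By Theorem~\ref{thm:robust}, $H$ has a Hamilton cycle containing $M$. Replacing each edge $u_xw_x$ by the path $u_xxw_x$ turns it into a Hamilton cycle of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \ref{P1}--\ref{P4}. By~\ref{P1} we have $G^-\subseteq G_{\tau_2}\subseteq G^+$, so $G_{\tau_2}$ is $m$-joined by~\ref{P4}. Lemma~\ref{lem:ham} with $J=G_{\tau_2}$ gives $\tau_{\HC}\le\tau_2$.
\end{proof}

\section{Robust Hamiltonicity of expanders}\label{sec:robust}

We now prove Theorem~\ref{thm:robust}. In this section $H$, $M$, $n$ and $m$ are as in that theorem, $V=V(H)$, and neighbourhoods are taken in $H$. Recall that $n\ge20Dm$ and $D=C_0+2\ge4$.

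\subsection{Embedding a path through the matching}
Let $F\subseteq H$ be a forest with a root in each component. Write $c_F(v)$ for the number of children of $v$, with $c_F(v)=0$ if $v\notin V(F)$. For $S\subseteq V$ define the integer
\[
f_F(S)=|\Gamma(S)\setminus V(F)|-\sum_{v\in S}\big(D-c_F(v)\big).
\]
Call $F$ \emph{good} if $f_F(S)\ge0$ whenever $|S|\le2m$. Applying~\eqref{eq:joined} with $W=V\setminus V(F)$, we see that
\begin{equation}\label{eq:slack}
f_F(S)>n/2-3m-2Dm>0\qquad\text{if }|V(F)|\le n/2\text{ and }m\le|S|\le2m.
\end{equation}
The next lemma is the Friedman--Pippenger argument with roll-back~\cite{FP,Hax,Mon,DKN}.

\begin{lemma}\label{lem:FP}
Let $F$ be a good forest with at most $n/2$ vertices.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
\item\label{prune} Deleting a childless vertex that is not a root leaves a good forest.
\item\label{grow} If $v\in V(F)$ and $c_F(v)<D$, then $v$ can be given a new child so that the forest stays good.
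\end{enumerate}
\end{lemma}

\begin{proof}
Adding a new vertex $w$ to a forest as a child of $v$ lowers $f(S)$ by $1$ if $v\notin S$ and $w\in\Gamma(S)$. It leaves $f(S)$ unchanged otherwise. Undoing such a step therefore never lowers $f(S)$, which proves~\ref{prune}.

For~\ref{grow}, call $S$ \emph{tight} if $|S|\le2m$ and $f_F(S)=0$. The empty set is tight, and tight sets have fewer than $m$ vertices by~\eqref{eq:slack}. The function $f_F$ is submodular, so any two tight sets $S,S'$ satisfy
\[
0\le f_F(S\cup S')\le f_F(S)+f_F(S')-f_F(S\cap S')\le0.
\]
Thus the union $T$ of all tight sets that avoid $v$ is tight, and
\[
0\le f_F(T\cup\{v\})=\big|N(v)\setminus(V(F)\cup\Gamma(T))\big|-\big(D-c_F(v)\big).
\]
Hence $v$ has a neighbour $w\notin V(F)\cup\Gamma(T)$. Adding $w$ as a child of $v$ does not lower $f$ on any tight set, so the forest stays good.
\end{proof}

\begin{lemma}\label{lem:path}
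There is a path $P$ in $H$ with $M\subseteq E(P)$ and $|V(P)|\le n/2$, which ends with $\lceil n/4\rceil$ vertices outside $V(M)$ and satisfies
\begin{equation}\label{eq:path}
|N(S)\setminus V(P)|\ge C_0|S|\qquad\text{for all }S\subseteq V\text{ with }|S|\le m.
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\{u_1w_1,\dots,u_tw_t\}$. Begin with the edgeless forest $F$ whose roots are the $2t$ vertices of $M$. It is good by~\eqref{eq:hyp} and~\eqref{eq:slack}, and we keep it good by changing it only through Lemma~\ref{lem:FP}.

For $i=1,\dots,t-1$ in turn, grow from each of $w_i$ and $u_{i+1}$ a binary tree with $m$ vertices and depth at most $\log_2m$. As $H$ is $m$-joined, some edge $e_i$ joins these two trees. Prune each of them down to the path from its root to its end of $e_i$. (The edge $e_i$ is not added to $F$.) Finally, grow a path with $\lceil n/4\rceil$ new vertices from $w_t$. Lemma~\ref{lem:FP} applies throughout, since the number of vertices of $F$ never exceeds
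\[
2t(1+\log_2m)+\max\{2m,\lceil n/4\rceil\}\le2t\log_2n+\lceil n/4\rceil\le n/2.
\]
The final forest, together with $M$ and $e_1,\dots,e_{t-1}$, forms a path $P$ starting at $u_1$. No vertex has more than one child, so $|\Gamma(S)\setminus V(P)|\ge(D-1)|S|$ for $|S|\le m$. Discarding the vertices of $S$ gives~\eqref{eq:path}.
\end{proof}

\subsection{Closing the path with two expanders}
\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Take $P$ from Lemma~\ref{lem:path}, and let $U$ be the set of its last $\lceil n/4\rceil$ vertices. We first find an expander inside $U$ by the usual device of deleting a largest non-expanding set (see~\cite{Mon}). Let $B\subseteq U$ be a largest set, possibly empty, with $|B|\le2m$ and $|N(B)\cap U|\le C_0|B|$. Then $|B|<m$, as otherwise~\eqref{eq:joined} would give $|N(B)\cap U|>n/4-3m\ge2C_0m$. Put $V_2=U\setminus B$. If $S\subseteq V_2$ and $1\le|S|\le m$, then by the choice of $B$,
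\begin{equation}\label{eq:V2}
|N(S)\cap V_2|\ge|N(B\cup S)\cap U|-|N(B)\cap U|>C_0|B\cup S|-C_0|B|=C_0|S|.
\end{equation}

Let $x_1$ be the first vertex of $P$, let $x_2$ be its first vertex in $V_2$, and let $Q$ be the subpath from $x_1$ to $x_2$. Then $M\subseteq E(Q)$. Let $V_1$ consist of all vertices that are neither in $V_2$ nor interior to $Q$. Thus $x_1\in V_1$ and $V\setminus V(P)\subseteq V_1$. For $i=1,2$ we have $|V_i|\ge n/5$ and, by~\eqref{eq:path} and~\eqref{eq:V2},
\begin{equation}\label{eq:both}
|N(S)\cap V_i|\ge C_0|S|\qquad\text{for all }S\subseteq V_i\text{ with }|S|\le m.
\end{equation}
It follows that $H[V_i]$ is a $C_0$-expander. Indeed, it is $m$-joined with $m\le|V_i|/(2C_0)$, and for $S\subseteq V_i$ with $m<|S|<|V_i|/(2C_0)$, inequality~\eqref{eq:joined} gives $|N(S)\cap V_i|>|V_i|/2>C_0|S|$.

By Theorem~\ref{thm:expander}, $H[V_i]$ has a Hamilton cycle, and hence a Hamilton path starting at $x_i$. Let $R_i\subseteq V_i$ be the set of endpoints given by Lemma~\ref{lem:posa}. Since $|N(R_i)\cap V_i|<2|R_i|$, we have $|R_i|>m$ by~\eqref{eq:both}. So $H$ has an edge $y_1y_2$ with $y_1\in R_1$ and $y_2\in R_2$. For $i=1,2$ take a Hamilton path of $H[V_i]$ from $x_i$ to $y_i$. These two paths, the path $Q$ and the edge $y_1y_2$ form a Hamilton cycle of $H$ containing $M$.
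\end{proof}

\section{\texorpdfstring{$k$}{k} edge-disjoint Hamilton cycles}\label{sec:k}

We return to the notation of Section~\ref{sec:hitting}. The only further fact that we need is a counting version of~\ref{P4}.

\begin{proof}[Proof of Theorem~\ref{thm:k}]
By~\eqref{eq:mu} we have $2k\le\mu/(600C)$. Let $A,B$ be disjoint sets of size $m$, and let $s=\lfloor m/(2C)\rfloor$. By~\eqref{eq:AB} we can fix $2s$ disjoint groups of $d$ edges of $G$ between $A$ and $B$. By~\eqref{eq:lower}, the probability that some $s$ of these groups each have fewer than $\mu/100$ edges in $G^-$ is at most $2^{2s}n^{-0.8s}=o(4^{-n})$. So whp all such pairs satisfy
\begin{equation}\label{eq:count}
e_{G^-}(A,B)\ge s\mu/100\ge m\mu/(300C)>2km.
\end{equation}

Assume this and \ref{P1}--\ref{P3}. Then $G^-\subseteq G_{\tau_{2k}}\subseteq G^+$. Let $J$ be obtained from $G_{\tau_{2k}}$ by deleting the edges of fewer than $k$ Hamilton cycles. Each vertex loses at most $2k-2$ edges. Therefore $\delta(J)\ge2$, the graph $J$ is $m$-joined by~\eqref{eq:count}, and every vertex outside $X$ has degree at least $\mu/100-2k\ge\mu/150$ in $J\cap G^-$. By Lemma~\ref{lem:ham}, $J$ is Hamiltonian. We can thus remove $k$ Hamilton cycles from $G_{\tau_{2k}}$ one after another, so $\tau_{k\HC}\le\tau_{2k}$. The reverse inequality always holds.
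\end{proof}

\section{Concluding remarks}\label{sec:remarks}

First, Theorem~\ref{thm:robust} contains the robust Hamiltonicity theorem~\cite[Theorem 1.7]{CCIW}, and allows $n/(20\log n)$ prescribed edges in place of $n^{0.12}$. To see this, let $H$ be a $K$-expander with $K\ge20D$ and $n$ large, and take $m=\lceil n/(2K)\rceil$. If the edges of $M$ are at pairwise distance at least $3$, then every vertex has at most two neighbours in $V(M)$, so~\eqref{eq:hyp} holds.

Second, adding an edge $xy$ to such an $H$ and taking $M=\{xy\}$ gives a Hamilton path from $x$ to $y$. So for large $n$, the Hamilton-connectedness of expanders~\cite[Theorem 7.1]{DMMPS} follows from the statement of Theorem~\ref{thm:expander}.

\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, \emph{First occurrence of Hamilton cycles in random graphs}, Ann. Discrete Math. \textbf{27} (1985), 173--178.

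\bibitem{AC} N. Alon and F. R. K. Chung, \emph{Explicit construction of linear sized tolerant networks}, Discrete Math. \textbf{72} (1988), 15--19.

\bibitem{AK} Y. Alon and M. Krivelevich, \emph{Hitting time of edge disjoint Hamilton cycles in random subgraph processes on dense base graphs}, SIAM J. Discrete Math. \textbf{36} (2022), 728--754.

\bibitem{Bol} B. Bollob\'as, \emph{The evolution of sparse graphs}, in: Graph Theory and Combinatorics (Cambridge, 1983), Academic Press, 1984, 35--57.

\bibitem{BF} B. Bollob\'as and A. Frieze, \emph{On matchings and Hamiltonian cycles in random graphs}, Ann. Discrete Math. \textbf{28} (1985), 23--46.

\bibitem{CCIW} Y. Chen, Y. Chen, S. Im and Y. Wang, \emph{Hitting time for Hamilton cycles in pseudorandom graphs}, arXiv:2603.05269 (2026).

\bibitem{DK} N. Dragani\'c and M. Krivelevich, \emph{Efficient Hamilton covers and linear arboricity of random graphs}, arXiv:2607.14881 (2026).

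\bibitem{DKN} N. Dragani\'c, M. Krivelevich and R. Nenadov, \emph{Rolling backwards can move you forward: on embedding problems in sparse expanders}, Trans. Amer. Math. Soc. \textbf{375} (2022), 5195--5216.

\bibitem{DMMPS} N. Dragani\'c, R. Montgomery, D. Munh\'a Correia, A. Pokrovskiy and B. Sudakov, \emph{Hamiltonicity of expanders: optimal bounds and applications}, arXiv:2402.06603 (2024).

\bibitem{FP} J. Friedman and N. Pippenger, \emph{Expanding graphs contain all small trees}, Combinatorica \textbf{7} (1987), 71--76.

\bibitem{FK} A. Frieze and M. Krivelevich, \emph{Hamilton cycles in random subgraphs of pseudo-random graphs}, Discrete Math. \textbf{256} (2002), 137--150.

\bibitem{FKM} A. Frieze, M. Krivelevich and P. Michaeli, \emph{Fast construction on a restricted budget}, arXiv:2207.07251 (2022).

\bibitem{Hax} P. E. Haxell, \emph{Tree embeddings}, J. Graph Theory \textbf{36} (2001), 121--130.

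\bibitem{Kri} M. Krivelevich, \emph{Long paths and Hamiltonicity in random graphs}, arXiv:1507.00205 (2015).

\bibitem{Mon} R. Montgomery, \emph{Spanning trees in random graphs}, Adv. Math. \textbf{356} (2019), 106793.

\bibitem{Pos} L. P\'osa, \emph{Hamiltonian circuits in random graphs}, Discrete Math. \textbf{14} (1976), 359--364.

\end{thebibliography}

\end{document}
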